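\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\hS}{\widehat{S}}

\title{Kolmogorov complexity and the Ahlswede--K\"orner lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Gray--Wyner profile of two strings records the ways in which their information can be split into a common part and two private parts. Muchnik and Romashchenko~\cite{MR} proved that a random oracle does not change this profile when the pair is stochastic. We prove it for all pairs, which answers a question of Romashchenko, Shen and Zimand~\cite{RSZ}. We also prove an algorithmic Ahlswede--K\"orner lemma for all pairs, and deduce that the Gray--Wyner profile determines the Wyner profile and the extended profile. The proofs use time stamps resembling those behind the construction of Solovay functions.
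\end{abstract}

\section{Introduction}

A random oracle does not help to compress a string. Indeed, if $K^R(x)\le k$ for a set of oracles $R$ of measure $\varepsilon$, then a random program run with a random oracle outputs $x$ with probability at least $\varepsilon 2^{-k}$, so that $K(x)\le k+\log(1/\varepsilon)+O(1)$. Can a random oracle help to find what \emph{two} strings have in common? To make this precise, consider the \emph{Gray--Wyner profile}
\[
\GW(x,y)=\{(\kappa,\alpha,\beta)\in\N^3 \mid \exists w\ \ K(w)\le\kappa,\ K(x|w)\le\alpha,\ K(y|w)\le\beta\}.
\]
By the work of G\'acs and K\"orner~\cite{GK}, this set is not determined by $K(x)$, $K(y)$ and $K(x,y)$. The argument above does not apply to it, because the witness $w$ may be different for each oracle.

Muchnik and Romashchenko~\cite{MR} showed that the profile is stable under random oracles if $(x,y)$ is \emph{stochastic}, that is, a typical element of a simple finite set. Without this hypothesis, they treated the special case in which all of the mutual information is extracted. The general case is Question~9 in the list of open problems of Romashchenko, Shen and Zimand~\cite{RSZ}. Two neighbouring questions of that list are closely related to it. Question~10 asks for an algorithmic form of the Ahlswede--K\"orner lemma: can any string $z$ be replaced by a string that is simple given $(x,y)$ and yields the same conditional complexities of $x$, $y$ and $(x,y)$? Question~8 asks, among other things, whether the Gray--Wyner profile determines two other invariants, the Wyner profile and the extended profile.

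Our main result (Theorem~\ref{thm:oracle}) is a positive answer to Question~9. It follows from a derandomization theorem (Theorem~\ref{thm:main}): a pair that belongs with probability $2^{-\kappa}$ to a randomly enumerated rectangle belongs to an enumerable rectangle of about the same dimensions and of complexity about $\kappa$.

From the same theorem we derive the Ahlswede--K\"orner lemma for all pairs (Theorem~\ref{thm:ak}). It holds for every string $z$ when the condition is a shortest program for $z$. When the condition is $z$ itself, it holds with an additional error $O(\log K(z))$. This answers Question~10 for all $z$ of polynomial complexity. We do not settle its literal formulation for more complex~$z$. Finally, we show that the Gray--Wyner profile determines both of the other profiles (Corollary~\ref{cor:profiles}), so that these too are stable under random oracles.

Our use of time stamps has a parallel in Solovay's construction of a computable, infinitely often tight upper bound of $K$, as presented and developed by Bienvenu and Downey~\cite{BD}. That construction rests on two facts: a description of an object also describes the time at which the object is produced, and an enumerable property becomes decidable once this time is attached. We trade an enumerable set for finite sets with time stamps, at a logarithmic cost. Finite sets can then be sampled deterministically.

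\medskip
For background we refer to~\cite{DH,SUV}. We write $K$ for prefix-free complexity with respect to a universal machine $\U$, and $z^*$ for the first shortest program for $z$ to be found. Logarithms are in base~$2$. Throughout, $n\ge2$, $X$ is the set of strings of length at most $n$, and $x,y\in X$. (Strings of complexity at most $n$ reduce to this case by passing to shortest programs.) We write $s\lesssim t$ for $s\le t+O(\log n)$, and $s\approx t$ if both $s\lesssim t$ and $t\lesssim s$. The constants hidden in a conclusion depend only on $\U$ and on the constants hidden in the hypotheses. We use symmetry of information in the form
\begin{equation}\label{eq:soi}
K(z,v)=K(z)+K(v|z^*)+O(1).
\end{equation}
For strings whose complexity is polynomial in $n$, replacing $z^*$ by $z$, or $K$ by plain complexity, changes all quantities by $O(\log n)$ only.

\section{Probabilistic enumerations of rectangles}

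\begin{defi}
An \emph{$(\alpha,\beta)$-enumerator} is an algorithm that tosses a fair coin and enumerates two sets $A,B\subseteq X$, such that $|A|\le2^\alpha$ and $|B|\le2^\beta$ for all outcomes of the tosses. It need not halt.
\end{defi}

In this section we prove the following.

\begin{thm}\label{thm:main}
Let $\alpha,\beta,\kappa\in\N$ be of size $O(n)$, and let $M$ be an $(\alpha,\beta)$-enumerator with $K(M)=O(\log n)$. If
\[
\Pr[x\in A\text{ and }y\in B]\ge2^{-\kappa},
\]
then there is a string $w$ such that $K(w)\lesssim\kappa$, $K(x|w)\lesssim\alpha$ and $K(y|w)\lesssim\beta$.
\end{thm}

This is easy if $M$ always halts. A sample of $O(n2^\kappa)$ independent runs is likely to cover every pair of probability at least $2^{-\kappa}$. We find such a sample by exhaustive search, and let $w$ be the number of a run that covers $(x,y)$. If $M$ need not halt, good samples still exist, but we cannot recognize them. As soon as we commit to some runs, those runs may fall silent while the others go on.

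Instead, we will commit only to finite pieces of $A$ that have already been enumerated, and choose the elements of the other side ourselves. The point is to show that a small stock of pieces is good enough for everything the other side may later require.

\subsection{A selection lemma}

We first need a deterministic substitute for sampling. The next lemma is a weighted form of the Erd\H{o}s--Selfridge argument~\cite{ES}. Similar on-line selections appear in Alon et al.~\cite{AAABN} and in Vereshchagin and Vit\'anyi~\cite{VV}.

\begin{lem}\label{lem:select}
Suppose we are given finitely many \emph{tests} $T$, with integers $\ell(T)$ such that $\sum_T2^{-\ell(T)}\le1$. Items are presented one at a time. Item $i$ comes with a rational \emph{weight} $p_i\ge0$, a rational \emph{cost} $c_i\in[0,1]$, and the list of the tests it passes. There is an algorithm which decides, as each item is presented, whether to select it, in such a way that:\\
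(i) The total cost of the selected items is at most $1+2\sum_ip_ic_i$.\\
(ii) If the items that pass $T$ have total weight greater than $\ell(T)+1$, then one of them is selected.
\end{lem}

\begin{proof}
Let $q_i=\min(p_i,1)$. Call a test \emph{open} if no item selected so far passes it. Consider the rational number
\[
\Psi=\sum_{T\text{ open}}2^{-\ell(T)}\prod_{i\text{ passes }T}(1+q_i)\ +\ \frac{\prod_{i\text{ selected}}(1+c_i)}{\prod_i(1+q_ic_i)},
\]
where the products range over the items presented so far. Initially $\Psi\le2$.

Imagine that the next item $i$ is selected with probability $q_i$. In expectation, the term of an open test passed by $i$ is multiplied by $(1-q_i)(1+q_i)\le1$, and all the other terms are unchanged. So some outcome of positive probability does not increase $\Psi$, and the algorithm takes such an outcome. Thus $\Psi\le2$ at all times, and every item of weight at least $1$ is selected.

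We now use the inequalities $2^t\le1+t\le4^t$ for $t\in[0,1]$. The bound on the last term of $\Psi$ gives~(i). If $T$ stays open forever, then $q_i=p_i$ for all items passing $T$, and the bound on the term of $T$ shows that their total weight is at most $\ell(T)+1$. This gives~(ii).
\end{proof}

\subsection{Blocks and time stamps}

Fix $M,\alpha,\beta,\kappa,x,y$ as in Theorem~\ref{thm:main}. We may assume that $M$ runs forever, and that at each step it tosses one coin and adds at most one new element to one of the two sets. Exchanging the two sides if necessary, we may also assume that
\[
\Pr[x\text{ enters }A,\text{ and later }y\text{ enters }B]\ge2^{-\kappa-1}.
\]
Put $k=\kappa+2$. A finite sequence of tosses is called a \emph{node}.

We cut the enumeration of $A$ into dyadic pieces, as in the logarithmic method of Bentley and Saxe~\cite{BS}. For $r\ge1$, let $r^-$ be obtained from $r$ by changing its lowest nonzero binary digit to zero. If the $r$-th element of $A$ is enumerated at the last step of the node $\sigma$, we call $\sigma$ a \emph{block}. Its content $S_\sigma$ consists of the elements of $A$ with numbers $r^-+1,\dots,r$. We put $v(\sigma)=2^{k-|\sigma|}$. Along any run, the contents have sizes among $1,2,4,\dots,2^\alpha$, and those of equal size are disjoint. Taking expectations, we get
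\begin{equation}\label{eq:rows}
\sum_\sigma v(\sigma)\,|S_\sigma|\le(\alpha+1)2^{k+\alpha}.
\end{equation}

Suppose that a string $b$ enters $B$ at the last step of a node $\tau$, when $A$ has $r$ elements. These elements are partitioned by the contents of at most $\alpha+1$ blocks, namely the proper prefixes of $\tau$ at which the elements number $r,r^-,(r^-)^-,\dots$ were enumerated. We say that $\tau$ \emph{offers} these blocks to $b$. Let
\[
v_b(\sigma)=\sum\{2^{k-|\tau|}\mid\tau\text{ offers }\sigma\text{ to }b\},\qquad W(b)=\sum_\sigma v_b(\sigma).
\]
The nodes that offer $\sigma$ to $b$ are pairwise incomparable extensions of $\sigma$. Moreover, $W(b)\le(\alpha+1)2^k\Pr[b\in B]$. Therefore
\begin{equation}\label{eq:cols}
v_b(\sigma)\le v(\sigma)\qquad\text{and}\qquad\sum_{b\in X}W(b)\le(\alpha+1)2^{k+\beta}.
\end{equation}

Say that a pair $(a,b)\in X^2$ is \emph{heavy at time $t$} if, with probability greater than $2^{-k}$, $a$ enters $A$ and later $b$ enters $B$, both within $t$ steps. This is decidable. List the pairs that ever become heavy as $(a_1,b_1),(a_2,b_2),\dots$, in order of the first time $t_j$ at which they do so, breaking ties lexicographically. The pair $(x,y)$ occurs in this list.

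We now attach the time stamps. The times $t_j$ can be enormous, so we use their ranks $j$ instead. Let $D=X\times\{1,\dots,|X|^2\}$, and for each block $\sigma$ let
\[
\hS_\sigma=\{(a,j)\in D\mid a\in S_\sigma\text{ and fewer than }j\text{ pairs are heavy at time }|\sigma|\}.
\]
This finite set can be computed from $\sigma$. For each $j$ in the list,
\begin{equation}\label{eq:stamp}
(a_j,j)\in\hS_\sigma\iff a_j\in S_\sigma\text{ and }|\sigma|<t_j.
\end{equation}
Put $N_b=\{(a_j,j)\mid b_j=b\}$. If $b_j$ enters $B$ at a node of length at most $t_j$, and $a_j$ is already in $A$, then this node offers to $b_j$ a block satisfying~\eqref{eq:stamp}. By the definition of heaviness,
\begin{equation}\label{eq:frac}
\sum\{v_b(\sigma)\mid d\in\hS_\sigma\}>1\qquad\text{for all }d\in N_b.
\end{equation}
In particular, $W(b)>1$ whenever $N_b$ is nonempty.

\subsection{A stock of blocks}

By~\eqref{eq:frac}, each $N_b$ has a fractional cover of weight $W(b)$. We want a single stock of blocks from which every $N_b$ can be covered with not many more than $W(b)$ members. The sets $N_b$ are not known in advance, and there are too many candidates to have a test for each. However, to recognize a block that covers a fraction $2^{-i}$ of a set, a sample of $O(n2^i)$ points of that set is enough. And if such blocks are to matter in a fractional cover, their total weight must be roughly $2^i$. So the weight is large enough to pay for describing the sample. This use of samples is in the spirit of the $\varepsilon$-net theorem~\cite{HW}.

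Here is the construction. Fix an integer $h=O(n)$ with $h\ge\max(30,\,k+\alpha,\,\log|D|)$, and let
\[
L=2(h+1),\qquad P=40(h+1)^3.
\]
We apply Lemma~\ref{lem:select} to the following data.
\begin{itemize}
\item The tests are the sequences $T=(d_1,\dots,d_s)$ of elements of $D$ with $1\le s\le4L2^h$. We put $\ell(T)=s(h+1)$, so that $\sum_T2^{-\ell(T)}\le\sum_{s\ge1}2^{-s}=1$.
\item The items are the blocks, in length-lexicographic order. The block $\sigma$ has weight $Pv(\sigma)$ and cost $2^{-\alpha}|S_\sigma|$.
\item The block $\sigma$ passes $T$ if $d_r\in\hS_\sigma$ for at least $L$ indices $r$.
\end{itemize}
The selected blocks form the \emph{stock}, which is a decidable set of nodes. By~\eqref{eq:rows} and since $h\ge30$,
\begin{equation}\label{eq:stock}
\sum_{\sigma\text{ in the stock}}|S_\sigma|\ \le\ 2^\alpha+2P(\alpha+1)2^{k+\alpha}\ \le\ 81(h+1)^4\,2^{k+\alpha}\ \le\ 2^{2h}.
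\end{equation}
In particular, the stock has at most $2^{2h}$ members.

\begin{lem}\label{lem:cover}
Each $N_b$ is covered by at most $64hW(b)$ sets $\hS_\sigma$ with $\sigma$ in the stock.
\end{lem}

\begin{proof}
We may assume that $N_b$ is nonempty, so that $W=W(b)>1$. It suffices to show that for every nonempty $N\subseteq N_b$, some block of the stock covers a fraction at least $1/(64W)$ of $N$. Indeed, $\lfloor64hW\rfloor$ greedy choices then leave at most $2^h\exp(-\lfloor64hW\rfloor/(64W))<1$ points uncovered.

Let $\pi(\sigma)=|\hS_\sigma\cap N|/|N|$. Averaging~\eqref{eq:frac} over $N$ gives $\sum_\sigma v_b(\sigma)\pi(\sigma)\ge1$. The blocks with $\pi(\sigma)<1/(2W)$ contribute at most $1/2$ to this sum. Since a nonzero $\pi(\sigma)$ is at least $2^{-h}$, each of the other blocks belongs to one of the classes
\[
\mathcal C_i=\{\sigma\mid\pi(\sigma)\ge1/(2W)\text{ and }2^{-i-1}<\pi(\sigma)\le2^{-i}\},\qquad0\le i\le h.
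\]
Fix $i$ such that $\mathcal C_i$ contributes at least $1/(2(h+1))$. Then
\begin{equation}\label{eq:class}
\sum_{\sigma\in\mathcal C_i}v_b(\sigma)\ge\frac{2^i}{2(h+1)}\qquad\text{and}\qquad2^{-i}\ge\frac1{2W}.
\end{equation}

Let $s=4L2^i$, and form a test $T$ by drawing $s$ points of $N$ uniformly and independently. For $\sigma\in\mathcal C_i$, the number of draws that fall in $\hS_\sigma$ is binomial with mean greater than $2L$. By Chebyshev's inequality, $\sigma$ fails $T$ with probability at most $2/L\le1/4$. By Markov's inequality, with probability at least $1/2$ the members of $\mathcal C_i$ that pass $T$ carry at least half of the $v_b$-weight of $\mathcal C_i$.

On the other hand, a block with $\pi(\sigma)\le2^{-i-5}$ passes $T$ with probability at most
\[
\binom sL\pi(\sigma)^L\le\left(\frac{es\pi(\sigma)}L\right)^L\le(e/8)^L\le2^{-L}.
\]
The stock does not depend on our draws. So the probability that it contains such a block passing $T$ is at most $2^{2h-L}=1/4$.

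We can therefore fix a test $T$ for which the first event happens and the second does not. By~\eqref{eq:cols} and~\eqref{eq:class}, the items that pass $T$ have total weight at least
\[
P\cdot\frac{2^i}{4(h+1)}=10(h+1)^22^i>8(h+1)^22^i+1=\ell(T)+1.
\]
By Lemma~\ref{lem:select}, some block $\sigma$ of the stock passes $T$. By the choice of $T$ and~\eqref{eq:class}, it satisfies $\pi(\sigma)>2^{-i-5}\ge1/(64W)$.
\end{proof}

Lemma~\ref{lem:cover} does not tell us how to find the cover while $N_b$ is being enumerated. For this we use the doubling rule of the on-line set cover algorithm of Alon et al.~\cite{AAABN}. The time stamps make that rule applicable: when a point of $N_b$ appears, all the blocks that will ever cover it are already known.

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
For each $b\in X$ we run the following process, which \emph{attaches} some blocks of the stock to $b$. Every block of the stock starts with a credit of $2^{-2h-1}$, so the total credit is at most $1/2$. When a point $d=(a_j,j)$ of $N_b$ appears, we compute the list of the blocks $\sigma$ of the stock with $d\in\hS_\sigma$. This is possible by~\eqref{eq:stamp}, and the list is nonempty by Lemma~\ref{lem:cover}. As long as the credits of these blocks add up to less than $1$, we double all of them.

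Each round of doubling raises the total credit by less than $1$. It also doubles the credit of some member of a fixed cover given by Lemma~\ref{lem:cover}. A credit is doubled only while it is below $1$, hence at most $2h+1$ times. So the total increase in credit is at most $64h(2h+1)W(b)$.

Along the way we apply Lemma~\ref{lem:select} a second time. The tests are now the points $d\in D$, with $\ell(d)=h$. Whenever the credit of a block $\sigma$ increases by $\delta$, we present an item of weight $2(h+2)\delta$ and cost $1$, which passes exactly the tests $d\in\hS_\sigma$. If this item is selected, we attach $\sigma$ to $b$.

For $d\in N_b$, the credits of the blocks that cover $d$ increase by at least $1/2$ in total. So the items passing $d$ have total weight at least $h+2$, and $d$ is covered by a block attached to $b$. By part~(i) of the lemma, $O(h^3W(b))$ blocks are attached to $b$. (Here we use that $W(b)>1$ if $N_b$ is nonempty, and that nothing is attached otherwise.) By~\eqref{eq:cols}, the number of pairs $(\sigma,b)$ with $\sigma$ attached to $b$ is $O(h^42^{k+\beta})$.

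Since $(x,y)$ is heavy, some block $\sigma$ attached to $y$ has $x\in S_\sigma$. Let $u$ be the rank of $\sigma$ in the stock. The whole construction is determined by $O(\log n)$ bits. We can thus specify $x$ by its position in $S_\sigma$, the pair $(u,x)$ by its position among the pairs counted in~\eqref{eq:stock}, and the pair $(u,y)$ by its position in the enumeration of all attachments. This gives
\begin{equation}\label{eq:u}
K(x|u)\lesssim\alpha,\qquad K(u,x)\lesssim\kappa+\alpha,\qquad K(u,y)\lesssim\kappa+\beta.
\end{equation}

Let $q$ be a shortest program for $y$ given $u$. Let $w$ consist of the first $\kappa$ bits of the concatenation $u^*q$, or of all its bits if there are fewer. Then $K(w)\lesssim\kappa$. Since $|u^*q|\approx K(u,y)\lesssim\kappa+\beta$, the remaining bits show that $K(y|w)\lesssim\beta$. If $|u^*|\le\kappa$, then $w$ determines $u$, and $K(x|w)\lesssim K(x|u)\lesssim\alpha$. Otherwise,
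\[
K(x|w)\lesssim(|u^*|-\kappa)+K(x|u)\approx K(u,x)-\kappa\lesssim\alpha.\qedhere
\]
\end{proof}

\section{Rectangles and the Ahlswede--K\"orner lemma}

A string $z$ may contain much information that has nothing to do with $x$ and $y$. We now show that this information can be discarded.

\begin{thm}\label{thm:ak}
Let $x,y\in X$ and $\alpha,\beta,\gamma\in\N$. The following are equivalent:\\
(i) There is a string $z$, of any length, such that
\[
K(x|z^*)\approx\alpha,\qquad K(y|z^*)\approx\beta,\qquad K(x,y|z^*)\approx\gamma.
\]
(ii) We have $\alpha\lesssim\min(K(x),\gamma)$ and $\beta\lesssim\min(K(y),\gamma)$, and there is a string $w$ such that
\[
K(w)\lesssim K(x,y)-\gamma,\qquad K(x|w)\lesssim\alpha,\qquad K(y|w)\lesssim\beta.
\]
(iii) There is a string $z'$ such that $K(z'|x,y)\approx0$ and
\[
K(x|z')\approx\alpha,\qquad K(y|z')\approx\beta,\qquad K(x,y|z')\approx\gamma.
\]
\end{thm}

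Theorem~\ref{thm:main} will provide the upper bounds in~(ii). To turn them into equalities, we use Muchnik's theorem on conditional descriptions, in its version with two conditions.

\begin{thm}[Muchnik~\cite{Mu}, see also {\cite[Chapter~12]{SUV}}]\label{thm:muchnik}
For all strings $a,b,c$ of complexity $O(n)$, there is a string $r$ such that
\[
|r|\approx\max(K(a|b),K(a|c)),\qquad K(r|a)\approx0,\qquad K(a|r,b)\approx0,\qquad K(a|r,c)\approx0.
\]
\end{thm}

We also need a standard interpolation fact.

\begin{lem}\label{lem:fill}
Suppose that $K(v)=O(n)$, $K(r|v)\approx0$ and $K(r)\lesssim t\lesssim K(v)$. Then there is a string $w$ with $K(r|w)\approx0$, $K(w|v)\approx0$ and $K(w)\approx t$.
\end{lem}

\begin{proof}
Let $p$ be the first shortest program for $v$ given $r$ to be found. Then $|p|\approx K(v)-K(r)$ and $K(p|v)\approx0$. Take a prefix $p'$ of $p$ with $|p'|\approx t-K(r)$, and let $w=(r,p')$. The first two conditions are clear, and so is $K(w)\lesssim t$. The reverse inequality follows from $K(v)\lesssim K(w)+|p|-|p'|$.
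\end{proof}

The next lemma raises one conditional complexity and leaves the other two in place. We first add to the condition some information about $y$. We then remove the same amount, in such a way that what is removed can be recovered from either $x$ or $y$.

\begin{lem}\label{lem:raise}
Suppose that $K(w|x,y)\approx0$ and $K(x|w)\lesssim\alpha\lesssim\min(K(x),K(x,y|w))$. Then there is a string $w'$ such that $K(w'|x,y)\approx0$ and
\[
K(x|w')\approx\alpha,\qquad K(y|w')\approx K(y|w),\qquad K(x,y|w')\approx K(x,y|w).
\]
\end{lem}

\begin{proof}
Put $\kappa=K(w)$. Theorem~\ref{thm:muchnik}, applied to $a=y$ and $b=c=(x,w)$, gives a string $q$ with
\[
|q|\approx K(y|x,w),\qquad K(q|y)\approx0,\qquad K(y|q,x,w)\approx0.
\]
We have $0\lesssim\alpha-K(x|w)\lesssim K(x,y|w)-K(x|w)\approx|q|$. So $q$ has a prefix $g$ of length $s\approx\alpha-K(x|w)$. From $K(y|x,w)\lesssim K(g|x,w)+|q|-s$ we get $s\lesssim K(g|x,w)$, and hence $K(g|x,w)\approx K(g|w)\approx s$. Thus $v=(w,g)$ satisfies $K(v|x,y)\approx0$ and
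\begin{equation}\label{eq:v}
K(v)\approx\kappa+s,\qquad K(v,x)\approx\kappa+\alpha,\qquad K(v,y)\approx\kappa+K(y|w).
\end{equation}
Since $\alpha\lesssim K(x)$ and $K(y|w)\lesssim K(y)$, it follows that $K(v|x)\lesssim\kappa$ and $K(v|y)\lesssim\kappa$.

By Theorem~\ref{thm:muchnik} again, there is a string $r$ with $K(r)\lesssim\kappa$, $K(r|v)\approx0$, $K(v|r,x)\approx0$ and $K(v|r,y)\approx0$. Lemma~\ref{lem:fill} gives $w'$ with $K(r|w')\approx0$, $K(w'|v)\approx0$ and $K(w')\approx\kappa$. Each of $v$ and $w'$ is simple given the other together with $x$, and the same holds with $y$. Hence $K(w',x)\approx K(v,x)$ and $K(w',y)\approx K(v,y)$. By~\eqref{eq:v}, $K(x|w')$ and $K(y|w')$ have the required values. Finally $K(w'|x,y)\approx0$, so $K(x,y|w')\approx K(x,y)-\kappa\approx K(x,y|w)$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:ak})]
$(i)\Rightarrow(ii)$. We may assume that $\alpha,\beta,\gamma$ are the exact values of the three complexities. The first two inequalities of~(ii) are clear.

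Consider the following $(\alpha,\beta)$-enumerator. It feeds random bits to $\U$. If $\U$ halts on a program $p$, it enumerates
\[
A=\{a\in X\mid K(a|p)\le\alpha\}\qquad\text{and}\qquad B=\{b\in X\mid K(b|p)\le\beta\}.
\]
Let $E$ be the set of halting programs $p$ with $K(x|p)\le\alpha$ and $K(y|p)\le\beta$. Then $z^*\in E$, and $(x,y)\in A\times B$ with probability $Q=\sum_{p\in E}2^{-|p|}>0$. Let $\kappa\in\N$ be such that $2^{-\kappa-1}<Q\le2^{-\kappa}$.

Given $x,y,\alpha,\beta,\kappa$, we can enumerate the requests $(\U(p),|p|-\kappa)$ for $p\in E$. Their total weight is $2^\kappa Q\le1$. (On other inputs, we stop before the weight exceeds $1$.) By the Kraft--Chaitin theorem,
\[
K(z\,|\,x,y,\alpha,\beta,\kappa)\le K(z)-\kappa+O(1).
\]
Together with~\eqref{eq:soi}, whose error term does not depend on $z$, this yields
\[
K(z)+\gamma\le K(x,y,z)+O(1)\le K(x,y)+K(\kappa)+K(z)-\kappa+O(\log n).
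\]
So $\kappa-K(\kappa)\lesssim K(x,y)-\gamma$. As $K(\kappa)=O(\log(\kappa+2))$, we first get $\kappa=O(n)$, and then $\kappa\lesssim K(x,y)-\gamma$. Theorem~\ref{thm:main}, applied with $\kappa+1$, gives $w$.

\medskip\noindent
$(ii)\Rightarrow(iii)$. The three upper bounds on $w$ are enumerable conditions, specified by $x$, $y$ and $O(\log n)$ bits. Replacing $w$ by the first string found to satisfy them, we may assume that $K(w|x,y)\approx0$. Apply Lemma~\ref{lem:fill} with $r=w$, $v=(x,y)$ and $t=K(x,y)-\gamma$. The resulting string $w_1$ satisfies
\[
K(w_1|x,y)\approx0,\qquad K(x|w_1)\lesssim\alpha,\qquad K(y|w_1)\lesssim\beta,\qquad K(x,y|w_1)\approx\gamma.
\]
Now use Lemma~\ref{lem:raise} to raise the conditional complexity of $x$ to $\alpha$. Then use it with $x$ and $y$ exchanged to raise that of $y$ to $\beta$.

\medskip\noindent
$(iii)\Rightarrow(i)$. Since $K(z')=O(n)$, we can take $z=z'$.
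\end{proof}

The program $z^*$ can be computed from $z$ and $K(z)$. So the conditions $z$ and $z^*$ give the same complexities up to $O(\log(K(z)+2))$, and we obtain the lemma in the form considered in~\cite{RSZ}.

\begin{cor}\label{cor:ak}
For all $x,y\in X$ and every string $z$, there is a string $z'$ such that $K(z'|x,y)=O(\log n)$ and the triples
\[
\big(K(x|z),K(y|z),K(x,y|z)\big)\qquad\text{and}\qquad\big(K(x|z'),K(y|z'),K(x,y|z')\big)
\]
differ by $O(\log(n+K(z)))$ in each coordinate.
\end{cor}

Theorem~\ref{thm:ak} also relates the three profiles discussed in~\cite{RSZ}. The \emph{Wyner profile} of $(x,y)$ is the set of $(\kappa,\iota)\in\N^2$ such that some $z$ has $K(z)\le\kappa$ and $K(x|z)+K(y|z)-K(x,y|z)\le\iota$. The \emph{extended profile} is the set of all quadruples $(K(z),K(x|z),K(y|z),K(x,y|z))$. Since we work with precision $O(\log n)$, we restrict the latter to strings $z$ whose complexity is below a fixed, sufficiently large polynomial in $n$. Two profiles are \emph{close} if each lies in an $O(\log n)$-neighbourhood of the other.

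\begin{cor}\label{cor:profiles}
If two pairs in $X^2$ have close Gray--Wyner profiles, then they have close extended profiles and close Wyner profiles. This remains true if the profiles of each pair are taken relative to an arbitrary oracle of its own.
\end{cor}

\begin{proof}
Up to $O(1)$, the numbers $K(x)$, $K(y)$ and $K(x,y)$ are the minima of $\kappa+\alpha$, $\kappa+\beta$ and $\kappa+\alpha+\beta$ on $\GW(x,y)$. So condition~(ii) of Theorem~\ref{thm:ak} depends only on the Gray--Wyner profile, up to closeness.

If $(\zeta,\alpha,\beta,\gamma)$ is in the extended profile, then $(\alpha,\beta,\gamma)$ satisfies~(ii) and $K(x,y)-\gamma\lesssim\zeta$. Conversely, suppose that these two conditions hold, with $\zeta$ below the polynomial bound. The string $z'$ of~(iii) has complexity $\approx K(x,y)-\gamma$. Joining to it a string of suitable length that is incompressible given $(x,y,z')$, we realize $(\zeta,\alpha,\beta,\gamma)$ up to $O(\log n)$. This describes the extended profile in terms of $\GW(x,y)$.

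The part of the Wyner profile with $\kappa\le K(x,y)$ can be read off the extended profile. For larger $\kappa$, the choice $z=(x,y)$ already gives $\iota=O(1)$. Finally, Theorem~\ref{thm:muchnik} and all our proofs relativize, with constants that do not depend on the oracle.
\end{proof}

\section{Rectangles and random oracles}

We return to the question with which we began. Let $\GW^R(x,y)$ be the Gray--Wyner profile relative to an oracle $R$. An oracle can be ignored, so each point of $\GW(x,y)$ is within $O(1)$ of $\GW^R(x,y)$. For most oracles the converse holds as well.

\begin{thm}\label{thm:oracle}
There is a constant $c$ such that the following holds for all $n\ge2$, all $x,y\in X$ and all natural numbers $d\le n$. With probability at least $1-2^{-d}$ over a uniformly random oracle $R$, every $(\kappa,\alpha,\beta)\in\GW^R(x,y)$ satisfies
\[
(\kappa+d+c\lceil\log n\rceil,\ \alpha+c\lceil\log n\rceil,\ \beta+c\lceil\log n\rceil)\in\GW(x,y).
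\]
\end{thm}

\begin{proof}
Let $m=O(n)$ be an upper bound for $K(x,y)$, and for $K^R(x|q)$ and $K^R(y|q)$ for all $R$ and $q$. It is enough to consider triples in $\{0,\dots,m\}^3$. Indeed, larger values of $\alpha$ or $\beta$ can be lowered to $m$, and if $\kappa>m$ then the conclusion is witnessed by $w=(x,y)$.

For such a triple, let $\varepsilon(\kappa,\alpha,\beta)$ be the probability that it belongs to $\GW^R(x,y)$. Call the triple \emph{rare} if this probability is less than $2^{-d}(m+1)^{-3}$. With probability at least $1-2^{-d}$, the set $\GW^R(x,y)$ contains no rare triple. It remains to prove the conclusion for a triple that is not rare.

Consider the $(\alpha,\beta)$-enumerator that uses its coin to generate, on demand and independently, the bits of an oracle $R$ and the bits of a program for $\U^R$. If the program halts with output $q$, it enumerates
\[
A=\{a\in X\mid K^R(a|q)\le\alpha\}\qquad\text{and}\qquad B=\{b\in X\mid K^R(b|q)\le\beta\}.
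\]
If $(\kappa,\alpha,\beta)\in\GW^R(x,y)$, then for this $R$ some program of length at most $\kappa$ leads to $x\in A$ and $y\in B$. Therefore
\[
\Pr[x\in A\text{ and }y\in B]\ge\varepsilon(\kappa,\alpha,\beta)\,2^{-\kappa}\ge2^{-\kappa-d}(m+1)^{-3}.
\]
The result follows from Theorem~\ref{thm:main}.
\end{proof}

Taking $d=\lceil\log n\rceil$ and applying Corollary~\ref{cor:profiles}, we get:

\begin{cor}
For all $x,y\in X$, with probability at least $1-1/n$, relativizing to a random oracle changes the Gray--Wyner profile, the Wyner profile and the extended profile of $(x,y)$ by at most $O(\log n)$.
\end{cor}

Muchnik and Romashchenko~\cite{MR} phrased the stability problem for a finite condition $z$ that is independent of the strings. This version also holds for all pairs. In fact, the help that $z$ gives in extracting common information is bounded by the mutual information $I(z:x,y)=K(x,y)-K(x,y|z)$.

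\begin{cor}
Let $x,y\in X$, and let $z$ and $q$ have complexity polynomial in $n$. There is a string $w$ such that
\[
K(w)\lesssim K(q|z)+I(z:x,y),\qquad K(x|w)\lesssim K(x|q,z),\qquad K(y|w)\lesssim K(y|q,z).
\]
\end{cor}

\begin{proof}
Apply the implication $(i)\Rightarrow(ii)$ of Theorem~\ref{thm:ak} to the pair $(q,z)$. It gives $w$ with the last two bounds and with $K(w)\lesssim K(x,y)-K(x,y|q,z)$. We conclude by noting that $K(x,y|z)\lesssim K(q|z)+K(x,y|q,z)$.
\end{proof}

Two questions are left open. The first is the remaining part of Question~10 of~\cite{RSZ}.

\begin{question}
Can the error $O(\log(n+K(z)))$ in Corollary~\ref{cor:ak} be reduced to $O(\log n)$ for all $z$?
\end{question}

By Theorem~\ref{thm:ak}, a counterexample would need strings $z$ for which the number $K(z)$, added to the condition $z$, supplies much more than $\log n$ bits of information about $x$, $y$ or the pair.

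\begin{question}
Do Theorems~\ref{thm:main} and~\ref{thm:oracle} extend to three or more strings?
\end{question}

Our proof handles the side that arrives first by sampling, and the side that arrives second one element at a time. With three sides, the middle one would have to be handled in both ways.

\end{document}
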